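# Optimal shear-viscosity bounds for quasi-partons from QCD thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-particle masses learned from the QCD equation of state are not unique, and neither is the shear viscosity computed from them. We solve this inverse problem analytically, allowing each parton species an arbitrary distribution of masses. We give a necessary and sufficient condition for the equation of state and the diagonal quark number susceptibilities to be reproduced together. Under conditions met by the lattice data, we then find the exact range of the relaxation-time shear viscosity over all solutions. The maximum has a closed form, and the minimum belongs to a unique, explicit mass spectrum. For lattice central values between 180 and 400 MeV, $\eta/s$ at given relaxation times is fixed to within $\pm5\%$ without fitting any mass.

***Introduction*** For an ideal gas, one momentum integral leads from the mass spectrum to the thermodynamics. Quasi-particle models of the quark-gluon plasma run this calculation backwards. They look for temperature-dependent masses that reproduce the lattice QCD equation of state (EoS), and then use these masses in kinetic theory [1,2].

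Li, Lü, Pang and Qin [3] represented the gluon, light-quark and strange-quark masses by neural networks and computed $\eta/s$ from them. They observed that the masses are not unique, and they used the spread of repeated trainings as the uncertainty. The method has since been extended to finite baryon density [4,5]. The recent study [5] still selects among the solutions with a regularization term.

Quark number susceptibilities carry further information. They were used to extract and test quark masses in Refs. [6,7]. Ma *et al.* [8] fixed three masses successively from two susceptibilities and the EoS. Soloveva, Palermo and Bratkovskaya [9] trained networks for masses and widths on $s$, $\chi_2^B$ and $\chi_2^S$. Models tuned to the EoS tend to underestimate the susceptibilities [2,9], which has motivated momentum-dependent masses [10,11] and a modified number density [12]. Continuous mass distributions were fitted to the EoS in Ref. [13].

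These works construct particular solutions. To our knowledge, none determines which data admit a solution, or how much $\eta$ can vary among all solutions. We answer both questions here. Bounding one average in terms of others by tangent functions is the classical method of moment problems [14]. The new ingredient is a sign structure of the thermal integrals that makes the bounds optimal.

***Results and discussion*** Let $x=m/T$ and $\varepsilon=\sqrt{p^2+x^2}$, with $p$ in units of $T$. The statistical factors $f(1\mp f)$ are $w_q=1/[4\cosh^2(\varepsilon/2)]$ and $w_g=1/[4\sinh^2(\varepsilon/2)]$. With $d_q=12$ and $d_g=16$, define

$$
\sigma_a(x)=\frac{d_a}{6\pi^2}\int_0^\infty p^4w_a\,dp,\qquad
h_a(x)=\frac{d_a}{30\pi^2}\int_0^\infty \frac{p^6}{\varepsilon^2}w_a\,dp,\qquad
\chi(x)=\frac{6}{\pi^2}\int_0^\infty p^2w_q\,dp. \tag{1}
$$

We drop the index $q$ on $\sigma$ and $h$. All these functions decrease strictly to zero. Their massless values are

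$$
\chi(0)=1,\qquad \sigma(0)=5h(0)=\sigma_0\equiv\frac{7\pi^2}{15},\qquad \sigma_g(0)=5h_g(0)=\gamma_0\equiv\frac{32\pi^2}{45}.
$$

At each temperature, species $i=g,u,d,s$ has a probability distribution $\rho_i$ of $x\in[0,\infty]$, with average $\langle\cdot\rangle_i$. Weight at $x=\infty$ represents states too heavy to be excited. Point masses give the usual model.

We use the thermodynamically consistent scheme [1,2] in which the entropy and number densities keep their ideal-gas form. At zero chemical potential,

$$
S\equiv\frac{s}{T^3}=\langle\sigma_g\rangle_g+\sum_{f=u,d,s}\langle\sigma\rangle_f,\qquad
\chi_f=\langle\chi\rangle_f,\qquad X\equiv\sum_f\chi_f=9\chi_2^B. \tag{2}
$$

A *solution* is a set of distributions satisfying Eq. (2) for given $S$ and $0<\chi_f<1$. With the bag function $B=P_{\rm id}-P_{\rm lattice}$, a solution also reproduces the pressure, the energy density $Ts-P$ and the trace anomaly exactly.

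The shear viscosity is the relaxation-time expression of Refs. [2,3,5], with times $\tau_q$ and $\tau_g$ that are constant within the quark and gluon sectors:

$$
H\equiv\frac{\eta}{\tau_qT^4}=\sum_f\langle h\rangle_f+\lambda\langle h_g\rangle_g,\qquad \lambda=\frac{\tau_g}{\tau_q}. \tag{3}
$$

In those works $\lambda=4/9$ for any coupling. We allow any $\lambda\ge1/10$.

Define $x_f$ by $\chi(x_f)=\chi_f$, and put $S_q=\sum_f\sigma(x_f)$.

**Result 1 (existence).** *A solution exists if and only if*

$$
\sigma_0X\le S\le S_q+\gamma_0. \tag{4}
$$

*A solution with one finite mass per species exists if and only if $S_q<S\le S_q+\gamma_0$, and it is the only solution of that form.*

Throughout the range (4) there is a distinguished solution $\rho^*$.

- If $S>S_q$, it is the single-mass solution, with $\sigma_g(x_g)=S-S_q$. This corresponds to the successive inversion of Ref. [8]. In this case we set $\xi=\max_fx_f$.
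- If $S\le S_q$, the gluons sit at $x=\infty$ and the quark masses are capped at $x_f^*=\min(x_f,\xi)$. Flavor $f$ has weight $\chi_f/\chi(x_f^*)$ at $x_f^*$ and the rest at infinity. The cap $\xi\in[0,\max_f x_f]$ is the unique root of

$$
\sum_f\chi_f\,\frac{\sigma(x_f^*)}{\chi(x_f^*)}=S. \tag{5}
$$

**Result 2 (exact range of the viscosity).** *Every solution obeys*

$$
H\le H_+\equiv\frac{\lambda}{5}S+(1-\lambda)\frac{7\pi^2}{75}X. \tag{6}
$$

*This value is attained if $\sigma_0X\le S\le\sigma_0X+\gamma_0$. If $\xi\le2$, then $\rho^*$ is the unique minimizer of $H$. When both conditions hold, the possible values of $H$ are exactly the interval $[H(\rho^*),H_+]$.*

Thus, for quark masses up to $2T$, a single-mass fit to these data gives the smallest viscosity they allow. A slightly weaker lower bound needs no inversion at all.

**Result 3 (closed-form lower bound).** *With $(t)_+=\max(t,0)$, every solution obeys*

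$$
H\ge\max\Big\{0.905X-0.039,\ \frac{\pi^2X}{9}-\frac{4\pi^2}{75}\Big\}
+\frac{\lambda\gamma_0}{5}\left(\frac{S-2\pi^2/5-\pi^2X/3}{\gamma_0}\right)_+^{5/3}. \tag{7}
$$

Equations (6) and (7) involve only the entropy density and $\chi_2^B$. Table I evaluates them for the Wuppertal–Budapest EoS [15], as tabulated in Ref. [3], and the susceptibilities of Ref. [16]. As in Ref. [9], we match $\chi_2^B$ and $\chi_2^S$, so that $\chi_u=\chi_d=(X-\chi_s)/2$. Both conditions of Result 2 hold in every row (Appendix D).

**Table I.** Lattice central values and the ratio $\eta/(\tau_qTs)=H/S$ for $\lambda=4/9$. The sixth column encloses all solutions and is rounded outward. The last column lists values that are attained when only the EoS is imposed (Appendix A).

| $T$ (MeV) | $P/T^4$ | $S$ | $X$ | $\chi_s$ | Eqs. (6), (7) | EoS only |
|---|---|---|---|---|---|---|
| 180 | 1.18 | 8.5 | 1.746 | 0.491 | 0.181–0.195 | 0.103–0.200 |
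| 200 | 1.58 | 10.3 | 2.115 | 0.636 | 0.182–0.194 | 0.114–0.200 |
| 220 | 1.95 | 11.6 | 2.331 | 0.732 | 0.178–0.192 | 0.120–0.200 |
| 240 | 2.27 | 12.7 | 2.457 | 0.791 | 0.172–0.188 | 0.124–0.200 |
| 260 | 2.55 | 13.5 | 2.538 | 0.823 | 0.169–0.186 | 0.126–0.200 |
| 300 | 2.98 | 14.7 | 2.619 | 0.861 | 0.165–0.181 | 0.130–0.193 |
| 340 | 3.29 | 15.4 | 2.673 | 0.882 | 0.164–0.178 | 0.131–0.188 |
| 400 | 3.60 | 16.0 | 2.718 | 0.899 | 0.163–0.176 | 0.133–0.184 |

The half-width of the band is below 5% in every row. The band is about four to seven times narrower than the spread in the last column.

A single-mass solution exists in the rows with $T\ge240$ MeV. At 180 and 200 MeV the central values have $\sigma_0X<S<S_q$. No three mass functions can reproduce these values, however flexible the network that represents them. The capped spectrum reproduces them exactly.

The masses of Ref. [3] were fitted with $P=P_{\rm id}$, and that prescription can be tested directly. Since $\ln(1+e^{-\varepsilon})\ge w_q$, any spectrum has $P_{\rm id}/T^4\ge X$. The rows with $T\le240$ MeV violate this inequality, so no masses independent of the chemical potential can give both $P$ and $\chi_2^B$ there. For example, the quark masses learned from the Wuppertal–Budapest data at 200 MeV have $x>2.7$. The bound $\chi\le6x^2K_2(x)/\pi^2$ then gives $X<1.23$, against the lattice value $2.12(5)$.

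The viscosity is affected too. Integration by parts gives $\int p^6w\,\varepsilon^{-2}dp\le5\int p^4f\,\varepsilon^{-1}dp$, so $H\le P_{\rm id}/T^4$ for $\lambda\le1$. Every fit with $P=P_{\rm id}$ therefore has $H/S\le0.154$ at 200 MeV, below the allowed band.

References [2,3,5] use $\tau_q^{-1}=g^2T\ln(2k/g^2)/(3\pi)$, where $k$ is a parameter. Because $g^2\ln(2k/g^2)\le2k/e$, any positive relaxation time of this form satisfies $\tau_qT\ge3\pi e/(2k)$. Every row of Table I then gives

$$
\eta/s\ge 2.08/k \tag{8}
$$

for all couplings and all solutions. For the value $k=16$ used in Ref. [3], this is $\eta/s\ge0.13$.

***Discussion*** Thermodynamics leaves the mass spectrum undetermined, but it almost determines the viscosity integral. The reason is that $h$ and $\chi$ depend on the mass in nearly the same way. The susceptibility therefore measures the quark contribution to $\eta/\tau_q$, and the remaining entropy limits the gluon contribution.

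For a common relaxation time ($\lambda=1$), the same rows give $5\le\tau Ts/\eta\le5.8$. Hydrodynamic codes take this ratio from the massless limit or from a one-mass fit [17]. Here it is bounded for every spectrum.

The results concern quasi-particle kinetic theory and are not bounds on QCD itself. The relaxation times remain an input, so we make no claim about the position of a minimum of $\eta/s$. Models with off-shell widths [9] or a non-ideal number density [5,12] lie outside Eq. (2). Momentum-dependent masses obey a weaker bound (Appendix B). Lattice errors and flavor correlations come on top of the band (Appendix C).

***Method*** Put $y=x^2$ and $u=\varepsilon^2$. A prime denotes $d/dy$, taken one-sided at $y=0$. For either statistics define

$$
I[\varphi](y)=\frac{d_a}{60\pi^2}\int_y^\infty(u-y)^{5/2}\,\frac{w_a}{u}\,\varphi\,du. \tag{9}
$$

Change variables from $p$ to $u$ in Eq. (1), and integrate by parts once for $\sigma_a$ and twice for $\chi$. With $\theta=\tanh(\varepsilon/2)$ and $dw_q/d\varepsilon=-\theta w_q$, this gives

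$$
h_a=I[1],\qquad \sigma_g=I[\varepsilon/\theta],\qquad \sigma=I[A],\qquad \chi=I[D],
$$

$$
A=\varepsilon\theta,\qquad D=\frac{4u}{w_q}\frac{d^2w_q}{du^2}=\frac{3\theta^2-1}{2}+\frac{\theta}{\varepsilon}. \tag{10}
$$

Both $A$ and $D$ vanish at $\varepsilon=0$. Their derivatives are

$$
\frac{dA}{d\varepsilon}=2\varepsilon w_qM,\qquad \frac{dD}{d\varepsilon}=2\varepsilon w_qN,\qquad
M=1+\frac{\sinh\varepsilon}{\varepsilon},\qquad N=\frac{3\theta}{\varepsilon}-\frac{\sinh\varepsilon-\varepsilon}{\varepsilon^3}. \tag{11}
$$

The function $M$ increases strictly and $N$ decreases strictly. For $c>0$ and $\mu\ge0$, this fixes the following sign patterns as $\varepsilon$ grows.

1. The function $cD-A$ starts at zero, and its slope can change sign only from $+$ to $-$. If it changes sign, its pattern is $(+,-)$.
2. The function $1-c\varepsilon/\theta$ decreases. If it changes sign, its pattern is $(+,-)$.
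3. The function $1+\mu A-cD$ starts at one, and its slope can change sign only from $-$ to $+$. If it changes sign, its pattern is $(+,-)$ or $(+,-,+)$.

**Lemma.** *Let $\varphi$ be one of these functions, let $F=I[\varphi]$, and suppose $F'(y_0)=0$. If the pattern is $(+,-,+)$, suppose also $F(y_0)\le0$. Then $F(y)>F(y_0)$ for every finite $y\ge0$ other than $y_0$. If the pattern is $(+,-)$, then also $F(y_0)<0$.*

*Proof.* Put $v=u-y_0$, and let $d\nu=(d_a/60\pi^2)\,v^{3/2}(w_a/u)\,du$ on $v>0$. Then

$$
\int\varphi\,d\nu=0,\qquad \int v\varphi\,d\nu=F(y_0).
$$

The first equation forces a sign change on $v>0$. If there is exactly one, at $v_1$, then $F(y_0)=\int(v-v_1)\varphi\,d\nu$ has the sign of $\varphi$ at large $v$. For the pattern $(+,-)$ this proves $F(y_0)<0$. For the pattern $(+,-,+)$ it would contradict the hypothesis, so both sign changes $v_1<v_2$ lie in $v>0$. In either case $\varphi>0$ for $0<u<y_0$.

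For $\delta=y-y_0\ne0$ it follows that

$$
F(y)-F(y_0)\ge\int\psi\varphi\,d\nu,\qquad \psi(v)=v\,G(\delta/v),\qquad G(t)=(1-t)_+^{5/2}-1.
$$

The only term dropped is the positive contribution of $y<u<y_0$ when $\delta<0$.

We have $d^2\psi/dv^2=(\delta^2/v^3)\,d^2G/dt^2\ge0$, with strict inequality at large $v$. Also $\psi\to-5\delta/2$ as $v\to\infty$. Hence $\psi$ is convex and nonincreasing.

Let $\ell=a+bv$ be the constant $\psi(v_1)$ for the pattern $(+,-)$, and the chord of $\psi$ through $v_1,v_2$ for the pattern $(+,-,+)$. Then $b\le0$. The product $(\psi-\ell)\varphi$ is nonnegative, and it is positive at large $v$. Therefore

$$
\int\psi\varphi\,d\nu>\int\ell\varphi\,d\nu=bF(y_0)\ge0.\qquad\blacksquare
$$

*Tangent inequalities.* Fix $x_0$ and put $y_0=x_0^2$. In each application, choose $c>0$ so that $F'(y_0)=0$. Since $F(\infty)=0\ge F(y_0)$, the resulting inequalities also hold at $x=\infty$.

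For $F=c\chi-\sigma$, the lemma gives $(\sigma/\chi)'=\chi'F/\chi^2>0$ at the arbitrary point $y_0$. Together with the minimum property this yields

$$
\sigma_0\chi(x)\le\sigma(x)\le\sigma(x_0)+c\,[\chi(x)-\chi(x_0)]. \tag{12}
$$

For $F=h_g-c\sigma_g$, it gives

$$
h_g(x)\ge h_g(x_0)+c\,[\sigma_g(x)-\sigma_g(x_0)], \tag{13}
$$

with equality only at $x_0$.

Finally put $J_\mu=h+\mu\sigma$ and $R_\mu=J_\mu/\chi$. For $F=J_\mu-c\chi$ one finds $F(y_0)=-\chi^2R_\mu'/\chi'$. Hence, whenever $R_\mu'(y_0)\le0$,

$$
J_\mu(x)\ge J_\mu(x_0)+c\,[\chi(x)-\chi(x_0)]. \tag{14}
$$

If $R_\mu'(y_0)<0$, equality holds only at $x_0$. If $R_\mu'(y_0)=0$, it holds exactly at $x_0$ and at $\infty$. In the latter case $c=R_\mu(y_0)$, so $y_0$ is the strict global minimum of $R_\mu$. Thus $R_\mu$ has at most one stationary point, with $R_\mu'<0$ before it and $R_\mu'>0$ after it.

At $x=2$, Appendix D gives $h'/\chi'=0.905$, which exceeds $h/\chi=0.885$. This means $R_0'<0$ there, and consequently

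$$
(h/\chi)'<0\qquad\text{for }0\le x\le2. \tag{15}
$$

*Proof of Result 1.* Averaging Eq. (12) with $x_0=x_f$ gives

$$
\sigma_0\chi_f\le\langle\sigma\rangle_f\le\sigma(x_f). \tag{16}
$$

With $0\le\sigma_g\le\gamma_0$, this shows that Eq. (4) is necessary.

Single quark masses must equal $x_f$. The equation $\sigma_g(x_g)=S-S_q$ has a finite root exactly when $0<S-S_q\le\gamma_0$, and the root is unique.

For the remaining range, recall that $\sigma/\chi$ increases strictly. The left side of Eq. (5) therefore rises continuously and strictly from $\sigma_0X$ to $S_q$ as $\xi$ goes from $0$ to $\max_f x_f$. The weights $\chi_f/\chi(x_f^*)$ do not exceed one, so $\rho^*$ is a solution. $\blacksquare$

*Proof of Result 2, upper bound.* We claim that

$$
h\le\frac{\lambda}{5}\sigma+\frac{1-\lambda}{5}\sigma_0\chi. \tag{17}
$$

By Eq. (12) the right side is nondecreasing in $\lambda$, so it suffices to take $\lambda=1/10$. The left side minus the right side is then $I[\varphi]$, with

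$$
\varphi=1-A/50-0.18\,\sigma_0D,\qquad 0.18\,\sigma_0>0.829.
$$

Since $N(5)>0$, the function $\varphi$ decreases from $1$ on $0\le\varepsilon\le5$. By Eq. (11), $D$ first rises and then falls to its limit $1$. Its values at $\varepsilon=5$ and $10$ are $1.157$ and $1.0997$.

- On $5\le\varepsilon\le10$ we have $A>4.9$ and $D>1.099$, so $\varphi<1-0.098-0.911<0$.
- On $\varepsilon\ge10$ we have $A>9.9$ and $D\ge1$, so $\varphi<1-0.198-0.829<0$.

Thus $\varphi$ has the pattern $(+,-)$. Moreover $I[\varphi](0)=0$, because $h(0)=\sigma_0/5$. Going from $0$ to $y$ multiplies the integrand by $(1-y/u)_+^{5/2}$, which is nondecreasing in $u$. Subtracting the value of this factor at the sign change shows that $I[\varphi](y)\le0$. This proves Eq. (17).

Since $p\le\varepsilon$, we also have $h_g\le\sigma_g/5$. Averaging and summing gives Eq. (6). Equality holds when all weight lies at $0$ and $\infty$. The massless weights are then $\chi_f$ for quarks and $(S-\sigma_0X)/\gamma_0$ for gluons, and they are admissible under the stated condition.

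*Lower bound.* First let $S>S_q$. All $x_f\le2$, so by Eq. (15) we may use Eq. (14) with $\mu=0$ and $x_0=x_f$. Averaging gives $\langle h\rangle_f\ge h(x_f)$. Equations (2) and (16) give $\langle\sigma_g\rangle_g\ge\sigma_g(x_g)$, and Eq. (13) then gives $\langle h_g\rangle_g\ge h_g(x_g)$. Equality throughout requires the point masses of $\rho^*$.

Now let $S\le S_q$. Choose

$$
\mu=-\frac{(h/\chi)'}{(\sigma/\chi)'}\bigg|_{x=\xi},
$$

which is positive by Eq. (15). Then $R_\mu$ is stationary at $\xi$ and decreasing before it, so Eq. (14) applies at each $x_0=x_f^*$. Its equality set carries $\rho_f^*$. Since $\rho_f$ and $\rho_f^*$ have the same average of $\chi$, the average of $J_\mu$ over $\rho_f$ is at least its average over $\rho_f^*$. Summing over flavors,

$$
H\ge\sum_f\langle h\rangle_f\ge H(\rho^*)+\mu\Big(S-\sum_f\langle\sigma\rangle_f\Big)=H(\rho^*)+\mu\langle\sigma_g\rangle_g\ge H(\rho^*).
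$$

Equality puts the gluons at infinity and each quark flavor on its equality set, where $\chi_f$ fixes the weights. Hence $\rho=\rho^*$.

Equations (2) and (3) are linear in the distributions. Mixtures of the two extremal solutions therefore give every intermediate value of $H$. $\blacksquare$

*Proof of Result 3.* At $x=0$ we have $\chi'=-3/(2\pi^2)$, $\sigma'=-1/2$ and $h'=-1/6$. Equation (14) with $\mu=0$, taken at $x_0=0$ and at $x_0=2$ (Appendix D), gives

$$
h\ge\frac{7\pi^2}{75}-\frac{\pi^2}{9}(1-\chi),\qquad h\ge0.905\chi-0.013 .
$$

Averaging and summing over three flavors gives the first term of Eq. (7).

Equation (12) at $x_0=0$ gives $S_q\le2\pi^2/5+\pi^2X/3$. Hence $\langle\sigma_g\rangle_g\ge(S-2\pi^2/5-\pi^2X/3)_+$. Put $t=(1-y/u)_+^{3/2}$, and average over $\rho_g$ and over the normalized weight $u^{3/2}w_g\,du$ on $u>0$. The mean of $t$ is $\langle\sigma_g\rangle_g/\gamma_0$, and the mean of $t^{5/3}$ is $5\langle h_g\rangle_g/\gamma_0$. Jensen's inequality gives the second term. $\blacksquare$

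## Appendix A: Without the susceptibilities

Suppose only $S$ is prescribed. One solution has all gluons massless, with the remaining entropy carried by quarks at $x=2$ and the unused quark weight at infinity. This is possible in every row, since $0<S-\gamma_0<3\sigma(2)$. It gives

$$
H=\frac{\lambda\gamma_0}{5}+(S-\gamma_0)\frac{h(2)}{\sigma(2)}.
$$

Another solution uses only $x=0$ and $x=\infty$, with gluon entropy $(S-3\sigma_0)_+$. It gives $5H=S-(1-\lambda)(S-3\sigma_0)_+$. Mixtures of the two fill the last column of Table I, which is rounded inward.

The ambiguity is larger if the coupling is also read off from the masses. Reference [3] uses $g^2=12(m_g^2+m_{u/d}^2)/(13T^2)$ together with $P=P_{\rm id}$. In the rows with $T\le340$ MeV, $P/T^4$ is below the massless-quark value $7\pi^2/20$. Starting from the learned masses, one can therefore raise $m_g$ without limit and scale the quark masses down to keep $P$ fixed. Along this path $g^2$ reaches $2k$, where $\tau_q$ diverges. Exact fits to the EoS then give arbitrarily large $\eta/s$. The mass constraints of Ref. [3] act only above 375 MeV and do not prevent this.

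## Appendix B: Momentum-dependent masses

Consider any differentiable quark dispersion relation with $p^3f\to0$ at large $p$, and let $V=d\varepsilon/dp$ be the group velocity. The viscosity integral becomes $h=(2/5\pi^2)\int p^4V^2w_q\,dp$. Integration by parts gives

$$
\int p^3Vw_q\,dp=3\int p^2f\,dp\ge3\int p^2w_q\,dp .
$$

By the Cauchy–Schwarz inequality, $\int p^4V^2w_q\,dp\ge9\int p^2w_q\,dp$, which is $h\ge3\chi/5$. Hence $\eta\ge\frac{27}{5}\tau_q\chi_2^BT^4$ for any such dispersion relations.

## Appendix C: Uncertainty from lattice data

Table I shows the ambiguity of the spectrum at fixed input. Since Eqs. (6) and (7) are explicit, lattice errors can be propagated directly. The errors on $\chi_2^B$ in these rows are about 2–3% [16]. A 5% change in $X$ or $S$ moves the upper end of the band by about 0.005 and the lower end by at most about 0.01. The absence of a single-mass solution at 200 MeV is established only by a 3% margin, so it is a statement about central values.

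Independent quasi-partons have no off-diagonal susceptibilities, whereas QCD does. The lattice sum $2\chi_2^u+\chi_2^s$ exceeds $9\chi_2^B$ by 12% at 180 MeV, 6% at 200 MeV and 1% at 300 MeV. If this sum is used for $X$, condition (4) fails at 180 MeV for the central values. The lowest rows are therefore at the limit of the quasi-parton description.

## Appendix D: Data

The constants at $x=2$ follow from $w_q=\sum_{j\ge1}(-1)^{j+1}je^{-j\varepsilon}$ and tabulated values of the Bessel functions $K_n$ and of ${\rm Ki}_1(z)=\int_z^\infty K_0$. Define

$$
L_4=\frac{K_3-5K_1}{4}+{\rm Ki}_1,\qquad L_6=\frac{K_5-7K_3+22K_1}{16}-{\rm Ki}_1 .
$$

Each quantity below equals its prefactor times $\sum_j(-1)^{j+1}a_j$. The terms decrease, so the first omitted term bounds the truncation error.

| Quantity | Prefactor | $a_j$ | $10^6a_j$ for $j=1,\dots,6$ | Value |
|---|---|---|---|---|
| $\pi^2\chi$ | 24 | $K_2(2j)$ | 253760, 17401, 1692, 185, 22, 3 | 5.709 |
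| $\pi^2\sigma$ | 48 | $K_3(2j)/j$ | 647385, 14942, 824, 62, 5, 1 | 30.394 |
| $\pi^2h$ | 64/5 | $jL_6(2j)$ | 401404, 7180, 319, 20, 1, 0 | 5.050 |
| $-\pi^2\chi'$ | 6 | $jK_1(2j)$ | 139866, 24967, 4032, 621, 93, 14 | 0.7103 |
| $-\pi^2h'$ | 8 | $jL_4(2j)$ | 84135, 4027, 299, 26, 3, 0 | 0.6431 |

Thus $\chi(2)=0.5785$, $\sigma(2)=3.080$ and $h(2)=0.5117$. The tangent line in Eq. (14) is $0.9053\chi-0.0120$, which we weakened to $0.905\chi-0.013$ to absorb rounding.

Every row of Table I satisfies $\sigma_0X<S<\sigma_0X+\gamma_0$. For $T\ge200$ MeV all $\chi_f$ exceed $\chi(2)$, so $\xi<2$. At 180 MeV we have $\chi_u=0.6275>\chi(2)$, and the left side of Eq. (5) at $\xi=2$ is at least

$$
2\sigma(2)+0.491\,\frac{\sigma(2)}{\chi(2)}=8.77>S.
$$

Hence $S<S_q$ and $\xi<2$ in this row.

At 200 MeV, apply Eq. (16) to mixtures of $x=0$ and $x=2$ with the prescribed $\chi_f$. This gives

$$
S_q\ge3\sigma(2)+\frac{\sigma_0-\sigma(2)}{1-\chi(2)}\,[X-3\chi(2)]=10.61>S .
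$$

For $T\ge240$ MeV one has $S>2\pi^2/5+\pi^2X/3\ge S_q$, so the single-mass solution exists.
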